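# HYPERBOLIC POLYNOMIALS AND THE DIRICHLET PROBLEM WITHOUT STRICT CONVEXITY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Harvey and Lawson solved the Dirichlet problem for the equations $\lambda(D^2u)\in\partial E$ attached to a Gårding polynomial $p$, on domains whose boundary is smooth and strictly $(p,E)$-convex at every point. This paper shows that smoothness and strictness are needed only outside a set of $d$-dimensional Hausdorff measure zero, where the integer $d$ is read off from $p$. On such domains the problem is solvable if and only if a weak convexity condition holds. The exponent $d$ is sharp.

Criteria with no assumption on the exceptional set are then obtained in three settings: for the principal branch of every $p$, for every pair $(p,E)$ on convex domains, and for the Hessian equations on real analytic domains. In the last setting weak convexity alone is necessary and sufficient. An algebraic example shows that this fails for intermediate branches of the determinant.

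**TABLE OF CONTENTS**

1. Introduction.
2. Boundary Eigenvalues.
3. Free Sets.
4. The Dirichlet Problem.
5. Necessary and Sufficient Conditions.
6. Real Analytic Boundaries.

Appendix A. The Fibres of the Gauss Map.

## 1. Introduction

The subject of this paper is the boundary hypothesis in the existence theorem of Harvey and Lawson [HL].

Let $p$ be a Dirichlet–Gårding polynomial of degree $m$ on $\mathrm{Sym}^2(\mathbf R^n)$. Thus $p$ is homogeneous, $p(I)>0$, and
$$p(tI+A)=p(I)\prod_{k=1}^m\bigl(t+\lambda_k(A)\bigr),$$
where the eigenvalues $\lambda_1(A)\le\dots\le\lambda_m(A)$ are real, and are non-negative when $A\ge0$. Let $E\subset\mathbf R^m$ be closed and symmetric, with $\emptyset\ne E\neq\mathbf R^m$ and $E+\mathbf R^m_+\subset E$. Then $F_E=\{A:\lambda(A)\in E\}$ is a subequation. The basic examples are the branches $F_k=\{\lambda_k\ge0\}$.

We say that the Dirichlet problem for $F$ is **solvable** on a bounded domain $\Omega$ if each $\varphi\in C(\partial\Omega)$ has a unique extension in $C(\overline\Omega)$ which is $F$-harmonic on $\Omega$. Theorem 5.20 of [HL] gives solvability when $\partial\Omega$ is smooth and everywhere strictly convex for $F_E$ and for its dual.

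How much of this hypothesis can be given up depends on one integer. Let $P_W$ denote orthogonal projection onto a subspace $W$, and set
$$d=\min\{\dim W:\ p(P_{W^\perp})=0\}.\tag{1.1}$$
For the real, complex and quaternionic determinants, $d=1$, $2$ and $4$. For the elementary symmetric function $\sigma_k$, $d=n-k+1$. For the product of the $k$-fold sums of the ordinary eigenvalues, $d=k$.

The first main result (Theorems 3.4 and 4.6) applies to every $p$, every $E$ and every bounded domain.

> *Suppose that $\partial\Omega$ is $C^2$ and strictly convex, for $F_E$ and its dual, outside a closed set of $\mathcal H^d$-measure zero. Then the Dirichlet problem is solvable if and only if $\Omega$ is hyperconvex for $F_E$ and its dual.*

Hyperconvexity (Definition 4.4) asks for bounded exhaustion functions and involves no strictness. It is often automatic. Suppose that $p$ is invariant under a group of rotations acting transitively on the sphere, as are all the examples just listed. Then Theorem 4.7 gives the following.

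> *For each branch, the Dirichlet problem is solvable on every $C^2$ domain whose boundary is strictly convex $\mathcal H^d$-almost everywhere.*

For every $p$ with $d<n$, an exceptional set of finite $\mathcal H^d$-measure can destroy solvability (Example 5.4).

The proof uses only that the exceptional set is *free* in the sense of Section 3. Theorem 5.1 shows that for the principal branch this is also necessary. On convex domains Theorem 5.2 settles the problem for every pair $(p,E)$ by a rank condition on the faces. For instance, the special Lagrangian equation of phase $c$ is solvable on a bounded convex domain exactly when all proper faces have dimension at most $n/2-|c|/\pi$.

One would hope that for real analytic boundaries no strictness is needed at all. Theorem 6.2 proves this for the Hessian equations.

> *On a bounded real analytic domain, the Dirichlet problem for the principal branch of $\sigma_k(D^2u)=c\ge0$ is solvable if and only if the functions $\sigma_1,\dots,\sigma_{k-1}$ of the principal curvatures are non-negative.*

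Example 6.3 shows that the corresponding statement for general branches is false.

Two questions are left open. We have no geometric criterion for a general intermediate branch on a non-convex domain whose exceptional set is not free. We also do not know whether Theorem 6.2 extends to the principal branch of every $\mathrm O_n$-invariant polynomial.

**Historical Note.** The model for this paper is the complex Monge–Ampère equation. There the free sets are the sets with Catlin's property (P) [Ca], or the B-regular sets of Sibony [Si]. In that case Proposition 3.3 and Theorem 5.1 are essentially due to Sibony, and Theorem 3.4 to Sibony and Boas [Si], [Bo]. Bounded exhaustions and real analytic boundaries were treated by Diederich and Fornæss [DF₁], [DF₂], and convex domains in [Si], [FS]. We borrow the general plan of these works. For the complex Hessian equations see [ACH].

Among real equations, Blanc and Rossi [BR] characterized the admissible domains for the branches of the determinant. Birindelli, Galise and Ishii [BGI] found a flatness criterion for truncated Laplacians on convex domains. The classical theory of Hessian equations [CNS₂] assumes strict convexity, and non-smooth domains are studied in [Ge]. For general subequations, the later existence and regularity theorems known to us, such as [HL₂], [HL₃], [PR], retain strict convexity.

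## 2. Boundary Eigenvalues

### Preliminaries

The following facts are in [HL, §§2, 3, 5]. Each $\lambda_k$ is continuous and positively homogeneous, $\lambda_k(A+tI)=\lambda_k(A)+t$, and
$$\lambda_k(A+B)\ \ge\ \lambda_k(A)+\lambda_1(B).\tag{2.1}$$
In particular $|\lambda_k(A)|\le\|A\|$. The Gårding cone $\Gamma=\{\lambda_1>0\}$ is convex. The **rank** of $A$ is the number of non-zero $\lambda_k(A)$. By (1.1) and (2.1),
$$A\ge0\ \text{ and }\ \dim\ker A<d\quad\Longrightarrow\quad A\in\Gamma.\tag{2.2}$$

Throughout, $F$ denotes a closed, non-empty, proper subset of $\mathrm{Sym}^2(\mathbf R^n)$ with $F+\overline\Gamma\subset F$. Its dual $\widetilde F=\{A:-A\notin\mathrm{Int}\,F\}$ has the same properties. Each $F_E$ is such a set, whichever direction in $\Gamma$ is used to compute the eigenvalues. Moreover $\widetilde F_E=F_{\widetilde E}$ and $\widetilde F_k=F_{m-k+1}$. For large $c$ we have $cI\in F$ and $-cI\notin F$.

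An upper semicontinuous function is **$F$-subharmonic** if every $C^2$ function touching it from above has Hessian in $F$ at the point of contact. This property is preserved by taking maxima and by adding a $C^2$ function with Hessian in $\overline\Gamma$. A function $u$ is **$F$-harmonic** if $u$ is $F$-subharmonic and $-u$ is $\widetilde F$-subharmonic.

### Limits in a Rank One Direction

For a unit vector $e$ let $P_e$ be the projection onto its span, and set
$$\ell_k(B,e)=\lim_{t\to\infty}\lambda_k(B+tP_e)\ \in\ (-\infty,\infty].$$
The limit is increasing.

**Definition 2.1.** The polynomial $p$ has **constant rank** $r$ if $P_e$ has rank $r$ for every unit vector $e$.

This holds whenever $p$ is invariant under a subgroup of $\mathrm O_n$ which is transitive on the sphere.

**Lemma 2.2.** *Suppose $p$ has constant rank $r$, and let $c=\min_e\lambda_{m-r+1}(P_e)>0$. If $k>m-r$, then $\ell_k\equiv\infty$. If $k\le m-r$, then $\ell_k$ is finite and continuous, and*
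$$0\ \le\ \ell_k(B,e)-\lambda_k(B+tP_e)\ \le\ \frac{2\|B\|^2}{ct}\qquad\text{for } ct>4\|B\|.\tag{2.3}$$

**Proof.** The first assertion follows from (2.1). For the second we use the Helton–Vinnikov theorem [HV], [LPR]. It states that a form $q(x,y,z)$ of degree $m$, hyperbolic in the direction $(1,0,0)$ and equal to $1$ there, can be written as $\det(xI+yB'+zP')$ with $B',P'$ real symmetric.

Take $q=p(xI+yB+zP_e)/p(I)$. Then $\lambda_k(B+tP_e)$ is the $k$th ordinary eigenvalue of $B'+tP'$. Also $\|B'\|\le b\equiv\|B\|$, and the non-zero eigenvalues of $P'$ are at least $c$.

Let $B_0$ be the compression of $B'$ to $\ker P'$, and let $\beta_k$ be its $k$th eigenvalue. The min-max principle gives $\lambda_k(B+tP_e)\le\beta_k$. On the other hand, write $\xi=\xi_0+\xi_1$ with $\xi_0\in\ker P'$ and $\xi_1\perp\ker P'$. Then
$$\langle(B'+tP')\xi,\xi\rangle\ \ge\ \langle B_0\xi_0,\xi_0\rangle-\frac{2b^2}{ct}|\xi_0|^2+\Bigl(\frac{ct}2-b\Bigr)|\xi_1|^2 .$$
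The last coefficient is at least $b$, so $\lambda_k(B+tP_e)\ge\beta_k-2b^2/(ct)$. Hence $\ell_k=\beta_k$ and (2.3) holds. Continuity follows because the convergence is locally uniform. ∎

### Boundary Convexity

Where $\Omega$ has $C^2$ boundary, let $\rho$ be the signed distance to $\partial\Omega$, negative in $\Omega$. At a boundary point $x$ put $\nu=\nabla\rho$ and $II_x=D^2\rho$. As in [HL, §4], the boundary is **strictly $F$-convex** at $x$ if there are $t,\delta,s_0>0$ with
$$s\,(II_x+tP_\nu-\delta I)\in F\qquad\text{for all } s\ge s_0.\tag{2.4}$$
The **boundary eigenvalues** at $x$ are the numbers $\ell_k(x)=\ell_k(II_x,\nu)$. Strict $F_k$-convexity means exactly that $\ell_k(x)>0$.

**Example 2.3.** Let $\kappa_1\le\dots\le\kappa_{n-1}$ be the principal curvatures. For the real determinant, $\ell_k=\kappa_k$ when $k<n$.

For $p=\sigma_k$ the Gårding cone is $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$, and $\sigma_i(II+tP_\nu)=\sigma_i(\kappa)+t\sigma_{i-1}(\kappa)$. Hence $\ell_1>0$ if and only if $\kappa\in\Gamma_{k-1}$. Adding $\delta I$ and letting $\delta\to0$, we see that $\ell_1\ge0$ if and only if $\kappa\in\overline\Gamma_{k-1}=\{\sigma_1,\dots,\sigma_{k-1}\ge0\}$.

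## 3. Free Sets

**Definition 3.1.** A compact set $K\subset\mathbf R^n$ is **free** (for $p$) if for every $M$ there is a $C^2$ function $\phi$, defined near $K$, with
$$|\phi|\le1\quad\text{and}\quad\lambda_1(D^2\phi)\ge M\qquad\text{on }K.$$

The name extends that of the free submanifolds of [HL₁]. Given $\eta>0$, we may scale, cut off and subtract a constant so that $\phi\in C^2(\mathbf R^n)$ and $-\eta\le\phi\le0$ everywhere.

**Example 3.2.** If $h=0$ and $D^2h\in\Gamma$ on $K$, then the multiples of $h$ show that $K$ is free.

Suppose in particular that $\partial\Omega$ is smooth, and that $S\subset\partial\Omega$ is a smooth submanifold with normal spaces $N_x\subset\mathbf R^n$. Taking $h=\rho+\frac t2\,\mathrm{dist}_S^2$, we see that $x$ has a free neighborhood in $S$ provided that
$$II_x+tP_{N_x}\in\Gamma\qquad\text{for some }t.\tag{3.1}$$

### Countable Unions

**Proposition 3.3.** *A compact set which is a countable union of free compact sets is free.*

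**Proof.** We first show that $K$ is free if it contains a free compact set $K_1$ such that all compact subsets of $K\setminus K_1$ are free.

Choose $\phi_1\in C^2(\mathbf R^n)$ with $|\phi_1|\le\frac12$, and with $\lambda_1(D^2\phi_1)\ge M+1$ on an open neighborhood $U$ of $K_1$. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $K\setminus U$, and zero near $K_1$. Given $N$, choose $-1\le\phi_2\le0$ with $\lambda_1(D^2\phi_2)\ge N$ on $K\cap\mathrm{supp}\,\zeta$. We have
$$D^2(\zeta^2e^{\phi_2})=e^{\phi_2}\bigl[\zeta^2D^2\phi_2+(\zeta\,d\phi_2+2\,d\zeta)^2+2\zeta D^2\zeta-2(d\zeta)^2\bigr].$$
By (2.1), $\lambda_1$ of this matrix is at least $\zeta^2N/e-C$ on $K$, where $C\ge2$ is independent of $N$. For large $N$ the function $\phi_1+C^{-1}\zeta^2e^{\phi_2}$ therefore satisfies Definition 3.1.

In particular, finite unions of free sets are free. Now let $K=\bigcup K_i$ with each $K_i$ free. Let $K^*$ be the closed set of points having no free neighborhood in $K$. Compact subsets of $K\setminus K^*$ are free.

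If $K^*\neq\emptyset$, Baire's theorem gives a closed ball $B$, centered on $K^*$, such that $K^*\cap B$ lies in some $K_i$. By the first step $K\cap B$ is free, which is a contradiction. ∎

### Sets of Measure Zero

**THEOREM 3.4.** *Let $K$ be compact. If the projection of $K$ to each $d$-dimensional coordinate plane has Lebesgue measure zero, then $K$ is free. In particular, $K$ is free if $\mathcal H^d(K)=0$.*

**Proof.** Fix an open ball $B\supset K$ centered at the origin, and a number $N$. For each coordinate $d$-plane $V$, choose a smooth function $f_V>0$ on $\overline B\cap V$ with $\int f_V\le1$ and with $f_V\ge N^d$ on $P_V(K)$. By [CNS₁] there is a smooth convex function $\phi_V$ on $\overline B\cap V$ with zero boundary values and
$$\det D^2\phi_V=f_V .$$
Alexandrov's estimate $\sup|\phi_V|^d\le C\int f_V$ bounds $\phi_V$ independently of $N$. Set $\phi=\sum_V\phi_V\circ P_V$.

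At each point of $P_V(K)$ the largest ordinary eigenvalue of $D^2\phi_V$ is at least $N$. So at each point of $K$ there are unit vectors $e_V\in V$ with
$$D^2\phi\ \ge\ N\sum_VP_{e_V}.$$
A subspace of dimension at most $n-d$ meets some coordinate $d$-plane only at $0$. Hence, for any choice of the $e_V$, their span has dimension greater than $n-d$. By (2.2), $\sum P_{e_V}\in\Gamma$.

The choices form a compact set, so $\lambda_1(\sum P_{e_V})\ge c>0$ with $c$ depending only on $p$. Thus $\lambda_1(D^2\phi)\ge cN$ on $K$. ∎

## 4. The Dirichlet Problem

In this section $\Omega$ is an arbitrary bounded domain.

### Regular Points

**Definition 4.1.** A point $x_0\in\partial\Omega$ is **$F$-regular** if for all $M,\eta>0$ there is a function $v\in C(\overline\Omega)$, $F$-subharmonic on $\Omega$, with
$$v\le-M|x-x_0|^2\ \text{ on }\partial\Omega,\qquad v(x_0)>-\eta.\tag{4.1}$$

If $M$ is so large that $-2MI\notin F$, then $v+M|x-x_0|^2$ has no local maximum in $\Omega$. Consequently
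$$v\le-M|x-x_0|^2\quad\text{on all of }\overline\Omega.\tag{4.2}$$

Adding a constant to $v$ gives, for any $\varphi\in C(\partial\Omega)$, a continuous $F$-subharmonic function which is $\le\varphi$ on $\partial\Omega$ and is as close as we wish to $\varphi$ at $x_0$. We call such functions **barriers**.

**Lemma 4.2.** *The Dirichlet problem for $F$ is solvable if and only if every boundary point is both $F$-regular and $\widetilde F$-regular.*

**Proof.** For necessity use the data $\mp M|x-x_0|^2$. Sufficiency is the usual Perron argument. By the Subaffine Theorem of [HL₁], the sum of an $F$-subharmonic and an $\widetilde F$-subharmonic function satisfies the maximum principle. This comparison principle gives uniqueness.

Let $u$ be the supremum of all functions which are upper semicontinuous on $\overline\Omega$, $F$-subharmonic on $\Omega$, and $\le\varphi$ on $\partial\Omega$. Write $u^*$ and $u_*$ for its semicontinuous envelopes. The $F$-barriers give $u_*\ge\varphi$ on $\partial\Omega$. Comparison with the $\widetilde F$-barriers for $-\varphi$ gives $u^*\le\varphi$ there. Finally, $u^*$ is $F$-subharmonic and $-u_*$ is $\widetilde F$-subharmonic [CIL, §4], so $u^*\le u_*$ by comparison. ∎

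If $F+cI\subset F'$, then $F$-regular points are $F'$-regular, as one sees by adding $\frac c2|x-x_0|^2$ to $v$. So solvability is unchanged when $E$ is replaced by a set at finite Hausdorff distance. For example, it is the same for $F_1$ and for $\{A\in\overline\Gamma:p(A)\ge c\}$.

**Lemma 4.3 (cf. [HL₁]).** *A point of strict $F$-convexity is $F$-regular.*

**Proof.** With $t,\delta$ as in (2.4), put $\beta=\rho+\frac t2\rho^2-\frac\delta4|x-x_0|^2$. On a small closed ball $B$ about $x_0$ we have $sD^2\beta\in F$ for $s\ge s_0$. Also $\beta\le-\frac\delta4|x-x_0|^2$ on $B\cap\overline\Omega$.

Let $w$ be an $F$-subharmonic quadratic polynomial with $w\le-M|x-x_0|^2$ on $\overline\Omega$. For large $s$, take $v=\max(s\beta,w)$ on $B$ and $v=w$ elsewhere. ∎

### Hyperconvexity

**Definition 4.4.** The domain $\Omega$ is **$F$-hyperconvex** if for each $H>0$ there is a constant $C$ with the following property. For every compact $K\subset\Omega$ and every $\eta>0$ there is $h\in C(\overline\Omega)$ such that $h+C|x|^2$ is $F$-subharmonic and
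$$h\le0\ \text{ on }\overline\Omega,\qquad h\le-H\ \text{ on }K,\qquad h>-\eta\ \text{ on }\partial\Omega .$$

When $F$ is a cone, it suffices to have one **negative exhaustion**. By this we mean a function in $C(\overline\Omega)$ which vanishes on $\partial\Omega$ and is negative and $F$-subharmonic on $\Omega$. Its multiples serve as $h$.

For $C^2$ boundaries there is a curvature test.

**Proposition 4.5.** *Suppose $\partial\Omega$ is $C^2$, and that for each $\epsilon>0$ there is $C$ with*
$$s\,II_x+\epsilon s^2P_\nu+CI\in F\qquad\text{for all }x\in\partial\Omega,\ s\ge0.\tag{4.3}$$
*Then $\Omega$ is $F$-hyperconvex. If $p$ has constant rank and $\ell_k\ge0$ on $\partial\Omega$, then (4.3) holds for $F_k$.*

**Proof.** For large $\tau$ let $g=2H(e^{\tau\rho}-1)$ on the collar $\{-1\le\tau\rho\le0\}$. On its inner edge $g<-H$. Put $h=\max(g,-H)$ on the collar and $h=-H$ on the rest of $\Omega$.

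At a point of the collar with nearest boundary point $y$, we have $\nabla\rho=\nu(y)$ and $D^2\rho=II_y(I+\rho II_y)^{-1}\ge II_y$. With $s=2H\tau e^{\tau\rho}\le2H\tau$ this gives
$$D^2g\ \ge\ s\,II_y+s\tau P_\nu\ \ge\ s\,II_y+\frac{s^2}{2H}P_\nu .$$
By (4.3), including the case $s=0$, the function $h+\frac C2|x|^2$ is $F$-subharmonic, with $C$ independent of $\tau$. For large $\tau$ the collar misses $K$.

For the last assertion, Lemma 2.2 gives
$$\lambda_k(s\,II+\epsilon s^2P_\nu)=s\,\lambda_k(II+\epsilon sP_\nu)\ \ge\ -\frac{2\|II\|^2}{c\,\epsilon}$$
for large $s$, uniformly on $\partial\Omega$. For bounded $s$ the left side is bounded. ∎

### Existence and Uniqueness

Call a boundary point **strict** if $\Omega$ has $C^2$ boundary near it and the boundary is strictly $F$-convex and strictly $\widetilde F$-convex there. The remaining points form a compact set $Z$, the **exceptional set**. Theorem 5.20 of [HL] is the case $Z=\emptyset$.

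**THEOREM 4.6.** *Suppose that $Z$ is free, for example that $\mathcal H^d(Z)=0$. Then the Dirichlet problem for $F$ is solvable on $\Omega$ if and only if $\Omega$ is both $F$-hyperconvex and $\widetilde F$-hyperconvex.*

**Proof.** By Lemma 4.2 and symmetry, it suffices to show that all boundary points are $F$-regular if and only if $\Omega$ is $F$-hyperconvex.

Suppose all points are $F$-regular. Given $H,K,\eta$, take $M$ so large that (4.2) applies and $M\,\mathrm{dist}(K,\partial\Omega)^2\ge H$. The maximum of finitely many functions (4.1) then satisfies Definition 4.4 with $C=0$.

Conversely, suppose $\Omega$ is $F$-hyperconvex. By Lemma 4.3 we need only consider $x_0\in Z$. Fix $M,\eta>0$ and put $q=-M|x-x_0|^2$. Let $w$ be an $F$-subharmonic quadratic polynomial with $w<q$ on $\overline\Omega$. Set $H=\max_{\overline\Omega}(q-w)$, and take $C$ from Definition 4.4.

Since $Z$ is free, there are a function $\phi\in C^2(\mathbf R^n)$ and a bounded open set $U\supset Z$ with
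$$-\eta\le\phi\le0,\qquad D^2(q+\phi)-2CI\in\Gamma\ \text{ on }U.\tag{4.4}$$

The compact set $\partial U\cap\partial\Omega$ consists of strict points. Taking the maximum of $w$ and finitely many barriers, we obtain an $F$-subharmonic function $w'\in C(\overline\Omega)$ with
$$w'\ge w,\qquad w'\le q\ \text{ on }\partial\Omega,\qquad w'>q-\eta\ \text{ on }\partial U\cap\partial\Omega .$$
The set $K=\{x\in\partial U\cap\overline\Omega:\ w'\le q-\eta\}$ is therefore a compact subset of $\Omega$. Take the function $h$ of Definition 4.4 for this $K$ and $\eta$, and set
$$v=q+\phi+h-\eta .$$
By (4.4) and $F+\overline\Gamma\subset F$, the function $v$ is $F$-subharmonic on $U\cap\Omega$.

On $K$ we have $v<q-H\le w\le w'$. On the rest of $\partial U\cap\overline\Omega$ we have $v\le q-\eta<w'$. Hence the function equal to $\max(v,w')$ on $U$, and to $w'$ off $U$, is continuous on $\overline\Omega$ and $F$-subharmonic. It is $\le q$ on $\partial\Omega$ and exceeds $-3\eta$ at $x_0$. So $x_0$ is $F$-regular. ∎

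### The Branches

**THEOREM 4.7.** *Suppose $p$ has constant rank and $\partial\Omega$ is $C^2$. Let $j=\min\{k,m-k+1\}$.*

*(a) If the Dirichlet problem for $F_k$ is solvable, then $\ell_j\ge0$ on $\partial\Omega$.*

*(b) It is solvable if $\ell_j\ge0$ on $\partial\Omega$ and the set $\{\ell_j=0\}$ is free.*

*(c) It is solvable if $\ell_j>0$ at $\mathcal H^d$-almost every point of $\partial\Omega$.*

**Proof.** The smaller of the two sets $F_k$ and $\widetilde F_k$ is $F_j$. So (b) follows from Proposition 4.5 and Theorem 4.6.

In (c), if $d=n$, then $P_\nu\in\Gamma$ and every point is strict. If $d<n$, then $\ell_j>0$ on a dense set, so $\ell_j\ge0$ by Lemma 2.2. Now apply (b) and Theorem 3.4.

For (a), suppose $0\in\partial\Omega$ and $\ell_j(0)<0$. Put $g=\rho+\delta|x|^2$. By the continuity in Lemma 2.2, we may choose $\delta,r>0$ so small that
$$D^2g+N\,\nabla g\otimes\nabla g\notin F_j\qquad\text{for }|x|\le r\text{ and all }N\ge0.\tag{4.5}$$
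Solvability and (4.2) give an $F_j$-subharmonic function $u\in C(\overline\Omega)$ with $u(0)=0$ and $u\le-|x|^2$.

The set $L=\{g\le0,\ |x|\le r\}$ lies in $\overline\Omega$. Choose $y\in L$ with $g(y)=-2\eta<0$ and $u(y)>-r^2/2$. For large $N$, the function $u-e^{N(g+\eta)}$ exceeds $-r^2$ at $y$. It is less than $-r^2$ where $g=0$ or $|x|=r$. Hence it has a local maximum at a point of $L\cap\Omega$. Since $F_j$ is a cone, this contradicts (4.5). ∎

For example, the principal branch of $\sigma_2$ is solvable on every $C^2$ domain whose mean curvature is positive almost everywhere for surface measure.

## 5. Necessary and Sufficient Conditions

### The Principal Branch

**THEOREM 5.1.** *Suppose that near each boundary point, in suitable coordinates, $\Omega$ is the region above the graph of a continuous function. Let $Z$ be the exceptional set for $F_1=\overline\Gamma$. The following are equivalent.*

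*(1) The Dirichlet problem for $F_E$ is solvable for every $E$.*

*(2) The Dirichlet problem for $F_1$ is solvable.*

*(3) $\Omega$ has a negative $F_1$-subharmonic exhaustion, and $Z$ is free.*

*If $\partial\Omega$ is $C^2$ and $p$ has constant rank, they are also equivalent to:*

*(4) $\ell_1\ge0$ on $\partial\Omega$, and $\{\ell_1=0\}$ is free.*

**Proof.** Both $F_E$ and its dual contain $F_1+cI$ for large $c$. So (1) and (2) are equivalent by Lemma 4.2 and the comment after it. Theorem 4.6 shows that (3) implies (2).

Assume (2). Given $M>0$, let $u$ be the solution with data $-M|x|^2$, and put $h=u+M|x|^2$. Then $h$ is $F_1$-subharmonic, vanishes on $\partial\Omega$, and has no local maximum in $\Omega$. So it is a negative exhaustion.

Each boundary point has a compact neighborhood $K$ in $\partial\Omega$, independent of $M$, such that $K+\tau e\subset\Omega$ for some vector $e$ and all small $\tau>0$. For small $\tau$ the translate $h(\cdot+\tau e)$ is defined near $K$ and has modulus at most $\frac12$ there.

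Mollification preserves $F_1$-subharmonicity. Indeed, a sup-convolution is semiconvex, its Hessian lies almost everywhere in the convex cone $\overline\Gamma$, and the singular part of its Hessian is non-negative. So a mollification $\phi$ of the translate satisfies $|\phi|\le1$ and $\lambda_1(D^2\phi)\ge2M$ on $K$. By Proposition 3.3 the whole boundary is free, and hence so is $Z$. This proves (3).

The equivalence with (4) now follows from Theorem 4.7. ∎

### Convex Domains

Let $r(E)$ be the least integer $r$ with the following property: for every $M$ there is $t$ such that
$$(\underbrace{-M,\dots,-M}_{m-r},\ \underbrace{t,\dots,t}_{r})\in E .$$
For $P\ge0$ we have $\lambda_k(tP-MI)=t\lambda_k(P)-M$ when $t\geq 0$. Therefore
$$\operatorname{rank}P\ge r(E)\iff\text{for every $M$ there is $t$ with } tP-MI\in F_E.\tag{5.1}$$

**THEOREM 5.2.** *Let $p$ and $E$ be arbitrary, and let $\Omega$ be a bounded convex domain. The Dirichlet problem for $F_E$ is solvable if and only if*
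$$\operatorname{rank}P_{W^\perp}\ \ge\ \max\{r(E),\,r(\widetilde E)\}$$
*for the direction space $W$ of every proper face of $\overline\Omega$.*

Necessity comes from a lemma which does not use convexity.

**Lemma 5.3.** *Suppose the Dirichlet problem for $F$ is solvable on $\Omega$. Let $W\ne0$ be a subspace. Suppose that closed discs $D_i\subset\Omega$ with direction space $W$ converge to a disc of positive radius centered at $x_0\in\partial\Omega$. Then for every $M$ there is $t$ with $tP_{W^\perp}-MI\in F\cap\widetilde F$.*

**Proof.** We may take $M$ large. The solution $u$ with data $-M|x-x_0|^2$ satisfies (4.2). So for large $i$ the function $g=u+\frac M2|x-x_0|^2$ is greater at the center $x_i$ of $D_i$ than anywhere on its rim.

Fix such an $i$. For large $t$, the maximum of $g-\frac t2|P_{W^\perp}(x-x_i)|^2$ over a thin closed cylinder about $D_i$ is attained at an interior point. Hence $tP_{W^\perp}-MI\in F$. The same argument applies to $\widetilde F$. ∎

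**Proof of Theorem 5.2.** A disc in a face is the limit of its contractions toward a point of $\Omega$. So necessity follows from Lemma 5.3 and (5.1).

For sufficiency, take a boundary point as the origin. It lies in the relative interior of a face $\Phi$, with direction space $W$. Put $P=P_{W^\perp}$.

We claim that $0$ is an extreme point of $P(\overline\Omega)$. Suppose $y,z\in\overline\Omega$ and $Py+Pz=0$. Then $y+z\in W$, so $-\delta(y+z)\in\Phi$ for small $\delta>0$. The origin is a convex combination of this point, $y$ and $z$, with positive weights. Since $\Phi$ is a face, $y,z\in\Phi$. Thus $Py=Pz=0$, as claimed.

Given $M$ and $\eta$, choose $t$ with $2tP-2MI\in F_E$. At an extreme point of a compact convex set, a continuous function agrees with its convex envelope. So there is an affine function $a$ with $a(0)>-\eta$ and $a(y)\le-t|y|^2$ on $P(\overline\Omega)$. Then
$$v(x)=a(Px)+t|Px|^2-M|x|^2$$
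satisfies Definition 4.1. The same argument applies to the dual, and Lemma 4.2 completes the proof. ∎

For the branch $F_k$ the required rank is $\max\{k,m-k+1\}$. For the special Lagrangian set $\{\sum\arctan\lambda_i\ge c\}$, with $|c|<m\pi/2$, the rank must be at least $m/2+|c|/\pi$. With $p=\det$ this is the statement made in the introduction.

**Example 5.4. (The Exponent $d$ Is Sharp).** Let $p$ be any Dirichlet–Gårding polynomial with $d<n$. Choose $W$ of dimension $d$ with $p(P_{W^\perp})=0$, and a unit vector $e\in W^\perp$.

Let $g$ be a smooth convex function on $W$ which vanishes for $|w|\le1$, has positive definite Hessian for $|w|>1$, and exceeds $1$ for $|w|\ge2$. Define $\Omega\subset W\oplus W^\perp$ by
$$g(w)+\bigl(1+\tfrac1{20}|w|^2\bigr)|y|^2-\langle y,e\rangle\ <\ 0 .$$
This set is bounded and lies in $\{|w|<2\}$. There the left side is convex, and its Hessian is positive definite off the disc $D=\{|w|\le1,\ y=0\}\subset\partial\Omega$.

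Thus $\Omega$ is smooth and convex, and its exceptional set lies in $D$, which has finite $\mathcal H^d$-measure. Since $\operatorname{rank}P_{W^\perp}<m$, Theorem 5.2 shows that the Dirichlet problem for $F_1$ is not solvable.

## 6. Real Analytic Boundaries

We use a standard fact from [BM]. A compact real analytic set is a countable union of analytic submanifolds, on each of which a given analytic map has constant rank.

**Proposition 6.1.** *Suppose $p$ is $\mathrm O_n$-invariant, $\partial\Omega$ is real analytic, and $\ell_1\ge0$ on $\partial\Omega$. Then the set $\{x\in\partial\Omega:II_x\ge0\}$ is free.*

**Proof.** We first check that
$$\operatorname{tr}_WII\ge0\qquad\text{for every tangent $d$-plane }W.\tag{6.1}$$
Given $\delta>0$, the matrix $A=II+tP_\nu+\delta I$ lies in $\overline\Gamma$ for large $t$. So does its average $aP_W+bP_{W^\perp}$ over $\mathrm O(W)\times\mathrm O(W^\perp)$, where $a=\frac1d\operatorname{tr}_WA$. By invariance, $\lambda_1(P_{W^\perp})=0$ for every $d$-plane. Hence
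$$0\ \le\ \lambda_1\bigl(aI+|b-a|P_{W^\perp}\bigr)=a .$$
Letting $\delta\to0$ gives (6.1).

By Theorem A.1, the fibres of the Gauss map $\nu$ have dimension less than $d$. This is trivially true if $d=n$.

Decompose $\partial\Omega$ into submanifolds $S$ on which $\nu|_S$ has constant rank. For $x\in S$, the space $T_xS\cap\ker II_x$ is the tangent space to a fibre of $\nu|_S$. So it has dimension less than $d$. If $II_x\ge0$, this space is the kernel of the non-negative matrix $II_x+P_{N_x}$, which therefore lies in $\Gamma$ by (2.2). Now apply Example 3.2 and Proposition 3.3. ∎

**THEOREM 6.2.** *Let $p=\sigma_k$ with $2\le k\le n$, let $c\ge0$, and let $\Omega$ be a bounded domain with real analytic boundary. The Dirichlet problem for $\{A\in\overline\Gamma_k:\sigma_k(A)\ge c\}$ is solvable if and only if*
$$\sigma_1(\kappa),\dots,\sigma_{k-1}(\kappa)\ \ge\ 0\qquad\text{on }\partial\Omega.\tag{6.2}$$
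*In that case it is solvable for every subequation $F_E$ attached to $\sigma_k$.*

**Proof.** By the comment after Lemma 4.2 we may take $c=0$. By Example 2.3, condition (6.2) says that $\ell_1\ge0$. In view of Theorem 5.1, it remains to deduce from (6.2) that $Z=\{\sigma_{k-1}(\kappa)=0\}$ is free.

Each component of $\partial\Omega$ has a point where the second fundamental form is definite. So $Z$ is a countable union of analytic submanifolds $S$ of dimension at most $n-2$. By Propositions 6.1 and 3.3, it suffices to verify (3.1) at points $x\in S$ where some principal curvature is negative.

Write $(\kappa|i)$ for $\kappa$ with the $i$th entry omitted. The numbers $\sigma_{k-2}(\kappa|i)$ are the partial derivatives of $\sigma_{k-1}$, so they are non-negative on $\overline\Gamma_{k-1}$. We claim that they are all positive at $x$.

Suppose one of them vanishes. Then also
$$\sigma_{k-1}(\kappa|i)=\sigma_{k-1}(\kappa)-\kappa_i\,\sigma_{k-2}(\kappa|i)=0 .$$
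If two consecutive coefficients of a real-rooted polynomial vanish, then so do all coefficients of lower degree. Hence $\sigma_l(\kappa|i)=0$ for $l\ge k-2$, and so $\sigma_l(\kappa)=0$ for $l\ge k-1$. Together with (6.2), this makes every $\sigma_l(\kappa)$ non-negative. Then every principal curvature is non-negative, which is a contradiction.

Now choose a unit vector $e\in N_x$ tangent to $\partial\Omega$. In a principal frame,
$$\sigma_{k-1}(II+P_e)=\sum_ie_i^2\,\sigma_{k-2}(\kappa|i)>0 .$$
So $II+P_e$, restricted to $T_x\partial\Omega$, lies in $\Gamma_{k-1}$. Therefore $II+P_e+tP_\nu\in\Gamma_k$ for large $t$, which gives (3.1). ∎

**Example 6.3. (Failure for an Intermediate Branch).** Take $p=\det$ and $n\ge7$. We construct a smooth algebraic domain with $\kappa_4\ge0$, as Theorem 4.7(a) requires, on which the Dirichlet problem for $F_4$ is not solvable.

On $\mathbf R^3$ let $f=(x_1^2+x_2^2-1)^2+x_3^2-\frac14$, and let $a=(1/\sqrt2,0,0)$. Then $f(a)=0$. For some $\delta>0$, on the ball $|x-a|\le\delta$ we have $df\ne0$, and $D^2f$ is indefinite on $\ker df$. On $\mathbf R^3\times\mathbf R$ put
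$$h(x,w)=f^3-f^2+\bigl(|x-a|^2-\delta^2\bigr)w^2+w^4 .$$
This polynomial tends to $+\infty$ at infinity and has a local maximum, with value $0$, at $(a,0)$.

Its Hessian is never negative definite. If $|x-a|\ge\delta$, then $h_{ww}\ge0$. Otherwise choose a non-zero $\xi\in\ker df$ with $D^2f(\xi,\xi)=0$. Then $D^2h(\xi,\xi)=2w^2|\xi|^2\ge0$.

Let $R^2$ exceed all critical values of $h$, and set
$$\Omega=\{h(x,w)+|y|^2<R^2\}\subset\mathbf R^4\times\mathbf R^{n-4}.$$
The Hessian of the defining function has at most three negative eigenvalues, so $\kappa_4\ge0$.

Let $D$ be a small closed ball about $(a,0)$ in $W=\mathbf R^4$. The discs $D\times\{y\}$ with $|y|<R$ lie in $\Omega$, and their centers approach $\partial\Omega$ as $|y|\to R$. But $tP_{W^\perp}-I\notin F_4$ for every $t$. So Lemma 5.3 rules out solvability.

## Appendix A. The Fibres of the Gauss Map

**THEOREM A.1.** *Let $\Omega\subset\mathbf R^n$ be a bounded domain with real analytic boundary, and let $1\le d<n$. If $\operatorname{tr}_WII\ge0$ for every tangent $d$-plane $W$, then every fibre of the Gauss map has dimension less than $d$.*

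The proof uses two classical results.

(i) A compact real analytic set $Y$ of dimension $c$ has finite $\mathcal H^c$-measure, and its $c$-dimensional part defines a non-zero rectifiable cycle $[Y]$ modulo 2 [BH], [Ha].

(ii) A compactly supported boundary $\Sigma$ of finite mass, modulo 2, bounds a rectifiable chain of least mass. This chain may be taken with support in the convex hull of $\operatorname{supp}\Sigma$ [Fl], [Fe, 4.2.26].

**Proof.** Suppose that $Y=\nu^{-1}(-e_n)$ has dimension $c\ge d$. By averaging, $II$ has non-negative trace on every tangent $c$-plane. Let $x_0$ be a point of $\operatorname{supp}[Y]$ farthest from the origin.

Near $x_0$ the domain lies above the graph of an analytic function $f$, defined on the horizontal hyperplane $\Pi$ through $x_0$. An analytic function is locally constant on its critical set. So in a small ball $B$ about $x_0$, the set $Y$ lies in $\Pi$ and equals $\{\nabla f=0\}$.

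For a $c$-plane $W$ parallel to $\Pi$, put $w=P_W\nabla f$. The hypothesis, applied to the tangent plane lying over $W$, reads
$$\operatorname{tr}_WD^2f-\frac{D^2f(w,w)}{1+|w|^2}\ \ge\ 0 .$$
Hence for a large constant $C$, the function $u=e^{Cf}$ satisfies
$$\operatorname{tr}_WD^2u\ge0\quad\text{on }B\cap\Pi,\ \text{ for all such }W.\tag{A.1}$$
Its critical set is $Y\cap B$.

Take a linear function $L$ close to $\langle x_0,\cdot\rangle$ and a number $t_0$ slightly less than $|x_0|^2$. Then the cap $\operatorname{supp}[Y]\cap\{L\ge t_0\}$ lies in $B$ and is a neighborhood of $x_0$ in $\operatorname{supp}[Y]$. We may choose $L$ so that its tangential gradient is non-zero on a subset of the cap of positive measure.

By the coarea formula there is $t>t_0$ such that the slice $\Sigma$ of $[Y]$ by the hyperplane $\{L=t\}$ is a non-zero boundary of finite mass, and
$$\mathcal H^c\bigl(Y\cap\{L=t\}\bigr)=0.\tag{A.2}$$

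Let $T$ be a chain of least mass with boundary $\Sigma$, supported in $B\cap\Pi\cap\{L=t\}$. If a smooth vector field $X$ vanishes on $\operatorname{supp}\Sigma$, its flow preserves $\Sigma$. So
$$\int\operatorname{div}_TX\ d\|T\|=0.\tag{A.3}$$
We apply this three times, writing $W_x$ for the tangent plane of $T$ at $x$ and $u_i$ for the partial derivatives of $u$.

First take $X=\nabla u$. By (A.1) and (A.3), $\operatorname{tr}_{W_x}D^2u(x)=0$ for $\|T\|$-almost every $x$. At such a point the non-negative function $y\mapsto\operatorname{tr}_{W_x}D^2u(y)$ has a minimum. Hence $\operatorname{tr}_{W_x}D^2u_i(x)=0$ for all $i$.

Next take $X=\sum u_i\nabla u_i$. By the previous step, its divergence along $T$ is $\sum|P_{W_x}\nabla u_i|^2$ almost everywhere. So the tangential gradient of each $u_i$ vanishes almost everywhere.

Finally take $X=|\nabla u|^2(x-x_0)$. Its divergence along $T$ is now $c|\nabla u|^2$. So $\nabla u=0$ almost everywhere for $\|T\|$.

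Thus $\|T\|$ is carried by $Y\cap\{L=t\}$. By (A.2) we get $T=0$, which contradicts $\Sigma\ne0$. ∎

## References

[ACH] P. Åhag, R. Czyż and L. Hed, *The geometry of m-hyperconvex domains*, J. Geom. Anal. **28** (2018), 3196–3222.

[BM] E. Bierstone and P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS **67** (1988), 5–42.

[BGI] I. Birindelli, G. Galise and H. Ishii, *Existence through convexity for the truncated Laplacians*, Math. Ann. **379** (2021), 909–950.

[BR] P. Blanc and J. D. Rossi, *Games for eigenvalues of the Hessian and concave/convex envelopes*, J. Math. Pures Appl. **127** (2019), 192–215.

[Bo] H. Boas, *Small sets of infinite type are benign for the $\bar\partial$-Neumann problem*, Proc. Amer. Math. Soc. **103** (1988), 569–578.

[BH] A. Borel and A. Haefliger, *La classe d'homologie fondamentale d'un espace analytique*, Bull. Soc. Math. France **89** (1961), 461–513.

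[CNS₁] L. Caffarelli, L. Nirenberg and J. Spruck, *The Dirichlet problem for nonlinear second-order elliptic equations, I*, Comm. Pure Appl. Math. **37** (1984), 369–402.

[CNS₂] L. Caffarelli, L. Nirenberg and J. Spruck, *The Dirichlet problem for nonlinear second-order elliptic equations, III*, Acta Math. **155** (1985), 261–301.

[Ca] D. Catlin, *Global regularity of the $\bar\partial$-Neumann problem*, Proc. Sympos. Pure Math. **41** (1984), 39–49.

[CIL] M. G. Crandall, H. Ishii and P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. **27** (1992), 1–67.

[DF₁] K. Diederich and J. E. Fornæss, *Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions*, Invent. Math. **39** (1977), 129–141.

[DF₂] K. Diederich and J. E. Fornæss, *Pseudoconvex domains with real-analytic boundary*, Ann. of Math. **107** (1978), 371–384.

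[Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[Fl] W. Fleming, *Flat chains over a finite coefficient group*, Trans. Amer. Math. Soc. **121** (1966), 160–186.

[FS] S. Fu and E. Straube, *Compactness of the $\bar\partial$-Neumann problem on convex domains*, J. Funct. Anal. **159** (1998), 629–641.

[Ge] J. L. Gehring, *The Hessian equation on nonsmooth k-convex domains or in the presence of subsolutions*, arXiv:2607.21755.

[Ha] R. Hardt, *Slicing and intersection theory for chains modulo ν associated with real analytic varieties*, Trans. Amer. Math. Soc. **183** (1973), 327–340.

[HL] F. R. Harvey and H. B. Lawson, Jr., *Hyperbolic polynomials and the Dirichlet problem*, arXiv:0912.5220.

[HL₁] F. R. Harvey and H. B. Lawson, Jr., *Dirichlet duality and the nonlinear Dirichlet problem*, Comm. Pure Appl. Math. **62** (2009), 396–443.

[HL₂] F. R. Harvey and H. B. Lawson, Jr., *Dirichlet duality and the nonlinear Dirichlet problem on Riemannian manifolds*, arXiv:0907.1981.

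[HL₃] F. R. Harvey and H. B. Lawson, Jr., *The inhomogeneous Dirichlet problem for natural operators on manifolds*, arXiv:1805.11121.

[HV] J. W. Helton and V. Vinnikov, *Linear matrix inequality representation of sets*, Comm. Pure Appl. Math. **60** (2007), 654–674.

[LPR] A. S. Lewis, P. A. Parrilo and M. V. Ramana, *The Lax conjecture is true*, Proc. Amer. Math. Soc. **133** (2005), 2495–2499.

[PR] V. Pidaparthy and Y. A. Rubinstein, *Regularity via subequations*, arXiv:2611.14253.

[Si] N. Sibony, *Une classe de domaines pseudoconvexes*, Duke Math. J. **55** (1987), 299–319.
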